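\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{\bf An asymptotically optimal local lemma for hypergraphs of small codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In most applications of the Lov\'asz Local Lemma, the vertices of a hypergraph
are independent random variables and each edge carries a bad event. Which
probabilities guarantee that all the bad events can be avoided? This paper
answers the question, up to a factor $1+o(1)$, for every hypergraph of bounded
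rank in which each pair of vertices carries total probability $o(1)$. The only
obstruction is a greedy construction along an ordering of the vertices. As a
consequence, when the density between every $r$ parts is bounded, the condition
of Wanless and Wood for independent transversals in $r$-uniform hypergraphs can
be relaxed by a factor of $r$, and by no more. We also obtain exponentially many
solutions, with the optimal base over a range of densities.
\end{abstract}

\section{Independent Transversals}

The Local Lemma of Erd\H{o}s and Lov\'asz~\cite{EL} gives a condition under
which a family of bad events can be avoided. Shearer~\cite{Shearer} found the
best possible condition in terms of the probabilities and the dependency graph.
In applications one usually knows more, since the events are determined by
specified sets of independent variables. Kolipaka and Szegedy~\cite{KS} showed
that Shearer's condition is then no longer optimal. He, Li, Liu, Wang and
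Xia~\cite{HLLWX} expressed the true threshold in this \defn{variable model} as
an optimisation problem, solved it for trees and cycles, and showed that it is
hard to compute in general. This paper determines the threshold asymptotically
whenever the events involve boundedly many variables and any two variables
interact weakly.

The problem is conveniently illustrated by transversals. Let $H$ be an
$r$-uniform hypergraph whose vertex set is partitioned into non-empty parts
$V_1,\dots,V_n$. An edge is \defn{stretched} if it meets $r$ parts. An
\defn{independent transversal} consists of one vertex from each part and
contains no edge. Throughout, let
$$c_r:=\Big(\frac{r-1}{r}\Big)^{r-1}.$$
Building on a counting argument of Rosenfeld~\cite{Rosenfeld}, Wanless and Wood
proved the following.

\begin{thm}[\cite{WW}]\label{WWthm}
If every part has size $t$ and meets at most $dt^r$ stretched edges, where
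$d\leq c_r/r$, then $H$ has at least $(\frac{r-1}{r}t)^n$ independent
transversals.
\end{thm}

They recorded the open problem of whether, for graphs, $c_2/2=\frac14$ can be
replaced by $c_2=\frac12$. Groenland, Kaiser, Treffers and Wales~\cite{GKTW}
showed that it cannot, and that $c_r/r$ is best possible for every $r$; see
also Song and Wang~\cite{SW}. These examples distribute their edges very
unevenly among the parts. Our first result shows that when the edges are spread
evenly, the whole factor of $r$ is recovered. The \defn{density} of $r$ parts
is the number of edges meeting all of them, divided by the product of their
sizes.

\begin{thm}\label{Main}
Fix $r\geq2$ and $\epsilon\in(0,1)$, and let $n$ be sufficiently large. Suppose
that any $r$ parts have density at most $d/\binom{n-1}{r-1}$, where
$d\leq(1-\epsilon)c_r$. Then $H$ has at least
$$\big((1-\epsilon)\beta\big)^n\,|V_1|\cdots|V_n|$$
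independent transversals, where $\beta\in(\frac{r-1}{r},1]$ is given by
$\beta^{r-1}(1-\beta)=d/r$. On the other hand, for $d\geq(1+\epsilon)c_r$
there need not be any independent transversal.
\end{thm}

We now compare this with earlier work. Finding the densities that force a
transversal is the \defn{density Tur\'an problem}. It was studied for graphs by
Bondy, Shen, Thomass\'e and Thomassen~\cite{BSTT}, Nagy~\cite{Nagy}, and
Csikv\'ari and Nagy~\cite{CN}, and for hypergraphs with $n=r+1$ by Markstr\"om
and Thomassen~\cite{MaT}. Theorem~\ref{Main} solves it asymptotically for
complete hypergraphs of every uniformity. For example, if $r=3$ then the
threshold is $d=\frac49$, whereas Theorem~\ref{WWthm} reaches $\frac4{27}$.
Larger thresholds are known under sparsity hypotheses that constrain each
individual vertex of $H$ \cite{LS,GS,KK}. Theorem~\ref{Main} assumes nothing
about individual vertices, or about the sizes of the parts.

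Theorem~\ref{Main} follows from a general theorem, for arbitrary hypergraphs
and non-uniform probabilities, which is stated and proved in
Section~\ref{Framework}. Section~\ref{Examples} deduces Theorem~\ref{Main},
shows that its base $\beta$ is optimal for a range of $d$, and finds the
extreme thresholds among regular hypergraphs. Section~\ref{Reflection}
discusses the method and its limits.

\section{General Framework}\label{Framework}

A \defn{weighted hypergraph} $(G,p)$ consists of a finite hypergraph $G=(V,E)$,
whose edges have size at least $2$, and a weight $p_e\geq0$ for each edge $e$.
Its \defn{rank} is the maximum size of an edge. The \defn{load} of a vertex $v$
is $\sum_{e\ni v}p_e$. The \defn{codegree} of $(G,p)$ is the maximum of
$\sum_{e\ni v,w}p_e$ over distinct vertices $v,w$. For $x\in\mathbb{R}^V$ and
$S\subseteq V$, let $x^S:=\prod_{v\in S}x_v$. Vectors are compared
coordinatewise.

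An \defn{instance} on $(G,p)$ consists of independent random variables
$(X_v:v\in V)$, each taking finitely many values, and events $(A_e:e\in E)$
such that $A_e$ is determined by $(X_v:v\in e)$ and $\PP(A_e)\leq p_e$. Say
$(G,p)$ is \defn{avoidable} if in every instance, with positive probability no
$A_e$ occurs.

Given a linear ordering of $V$, let $E_v$ be the set of edges whose last vertex
is $v$. Going through the vertices in order, define
\begin{equation}\label{Order}
z_v:=\sum_{e\in E_v}p_e\,y^{e-v}\qquad\text{and}\qquad y_v:=\frac1{1-z_v}.
\end{equation}
The ordering \defn{fails} if we reach a vertex with $z_v\geq1$, and otherwise
it \defn{succeeds}. Say $(G,p)$ is \defn{admissible} if every ordering
succeeds. Multiplying $p$ by $t\leq1$ multiplies each $z_v$ by at most $t$. In
an admissible weighted hypergraph every load is less than $1$, as is seen by
putting the vertex last.

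Admissibility is necessary, by the following construction. For graphs it is
essentially the star decomposition of \cite{Nagy,CN}, and the same recursion
drives the examples in~\cite{GKTW}.

\begin{prop}\label{Necessary}
Every avoidable weighted hypergraph is admissible.
\end{prop}

\begin{proof}
Suppose an ordering fails at $u$. For each $v$ before $u$, let $X_v$ take a
value $*$ with probability $1/y_v$, and the value $e\in E_v$ with probability
$p_ey^{e-v}$. Since $z_u\geq1$, we can let $X_u$ take values in $E_u$ only,
each value $e$ having probability at most $p_ey^{e-u}$. For $v$ up to and
including $u$, and $e\in E_v$, let $A_e$ be the event that $X_v=e$ and $X_w=*$
for all $w\in e-v$. Then $\PP(A_e)\leq p_e$. Let the other events be empty. If
no event occurs, then by induction $X_v=*$ for every $v$ before $u$. But then
the event $A_e$ with $e=X_u$ occurs.
\end{proof}

A \defn{splitting} of $p$ is a choice of numbers $p_{e,v}\geq0$, for
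$v\in e\in E$, with $\sum_{v\in e}p_{e,v}=p_e$. Its \defn{solution}, if it
exists, is the least vector $x\geq\one$ satisfying
\begin{equation}\label{Key}
x_v=1+\sum_{e\ni v}p_{e,v}\,x^e\qquad\text{for all }v\in V.
\end{equation}
Our main theorem is an approximate converse to Proposition~\ref{Necessary}.

\begin{thm}\label{General}
For all $r\geq2$ and $\epsilon\in(0,1)$ there exists $\delta>0$ such that the
following holds. Let $(G,p)$ have rank at most $r$ and codegree at most
$\delta$. If $(G,(1+\epsilon)p)$ is admissible, then $(G,p)$ is avoidable.
Moreover, for every instance on $(G,p)$ there is a splitting of $p$, with
solution $x$, such that
$$\PP(\text{no $A_e$ occurs})\;\geq\;\prod_{v\in V}\frac{1-\epsilon}{x_v}.$$
\end{thm}

Note that $\delta$ does not depend on the number of vertices, on the degrees,
or on the number of values taken by the variables. With $\beta_v:=1/x_v$,
equation~\eqref{Key} reads $1=\beta_v+\sum_{e\ni v}p_{e,v}/\beta^{e-v}$. This
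is the condition of Wanless and Wood, except that the weight of an edge is now
shared among its vertices instead of being charged in full to each of them.

Here is the plan. We give each bad assignment a \defn{head}, which is a
variable on which the rest of the assignment has little influence. When a bad
assignment appears, only its head is resampled. This process is governed by
\eqref{Key}, for a splitting that we cannot choose. So we first show that
admissibility controls every splitting.

\subsection{From orderings to splittings}

For $v\in V$, a \defn{$v$-tree} is defined recursively to be a root node
labelled $v$ together with a finite, possibly empty, sequence of
\defn{branches}. Each branch consists of an edge $e\ni v$ and a $w$-tree
$\tau_w$ for each $w\in e-v$. The roots of these $w$-trees are \defn{children}
of the root. The \defn{degree} $\deg\tau$ is the number of branches at the
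root, and the \defn{size} $|\tau|$ is the number of branches at all nodes. A
tree is \defn{simple} if its nodes have distinct labels.

Given $v\in e$ and a $w$-tree $\tau_w$ for every $w\in e$, their \defn{join} is
the $v$-tree obtained by appending the branch $(e,(\tau_w:w\in e-v))$ to the
root of $\tau_v$. The $|e|$ trees $\tau_w$ are its \defn{parts}. Every tree of
positive size is a join in exactly one way.

For weights $q$, let $q(\tau)$ be the product of $q_e$ over all branches of
$\tau$. For a splitting of $q$, let $\vec q(\tau)$ be the product of $q_{e,v}$
over all branches, where $v$ labels the node to which the branch is attached.
Define
$$\Phi_q(x)_v:=1+\sum_{e\ni v}q_{e,v}\,x^e\qquad\text{and}\qquad
Q_v(x):=\sum_{e\ni v}q_e\,x^{e-v}.$$
The iterates $\Phi_q^k(\one)$ increase with $k$. Decomposing trees as joins
gives, by induction on $k$,
\begin{equation}\label{Iterate}
\sum_{v\text{-trees }\tau,\ |\tau|\leq k}\vec q(\tau)\;\leq\;\Phi_q^k(\one)_v .
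\end{equation}

\begin{lem}\label{Split}
For all $r\geq2$ and $\lambda>1$ there exists $\delta>0$ such that the
following holds. If $(G,q)$ has rank at most $r$ and codegree at most $\delta$,
and $(G,\lambda^3q)$ is admissible, then $Q_v(\Phi_q^k(\one))<1$ for every
splitting of $q$, every vertex $v$ and every $k\geq0$.
\end{lem}

\begin{proof}
Let $K:=\lambda/(\lambda-1)$ and $\mu:=\lambda^{1/(r-1)}$. Choose $\eta>0$ with
$\mu(1-\eta)>1+\eta$. Choose $T$ with $(K+1)\lambda^{-T}\leq\eta$, and let
$N:=rT+1$. Choose $\delta$ with $\lambda^{2N}N^2(rN)^{N+1}\delta\leq1$.

Suppose the conclusion fails. Every point $x$ on the segment between two
consecutive iterates satisfies $\one\leq x\leq\Phi_q(x)$, and $Q_v(\one)<1$ for
all $v$. By continuity there is a vector $x$ with
$$\one\leq x\leq\Phi_q(x)\qquad\text{and}\qquad\max_v Q_v(x)=1 .$$
We use $x$ to design a random ordering.

\emph{Choice of distributions.} Let $b_v:=\sum_{e\ni v}q_{e,v}x^e$, so
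$b_v\geq x_v-1$. For $\theta\in\mathbb{R}^V$, let
$$\Psi(\theta):=\sum_e q_ex^e\log\sum_{v\in e}\exp(\theta_v)-\sum_v b_v\theta_v .$$
Then $\Psi\geq0$, because
$\sum_vb_v\theta_v\leq\sum_eq_ex^e\max_{v\in e}\theta_v$. Hence the gradient of
$\Psi$ has norm at most $\eta$ at some point $\theta$ (minimise
$\Psi(\theta)+\kappa\|\theta\|^2$ for small $\kappa>0$). Taking $a_v$
proportional to $\exp(\theta_v)$, we obtain numbers $a_v\geq1$ with
$$\sum_{e\ni v}q_ex^e\,\frac{a_v}{\sum_{w\in e}a_w}\;\geq\;b_v-\eta
\qquad\text{for all }v .$$
For $s\in[0,1]$, let $\xi_v(s):=x_vs^{a_v}$. The left side above equals
$\int_0^1Q_v(\xi(s))\,\xi_v'(s)\,ds$, and $Q_v(\xi(s))\leq s$. Therefore
$$m_v:=\int_0^1\big(1-Q_v(\xi(s))\big)\,\xi'_v(s)\,ds$$
satisfies $0<m_v\leq x_v-b_v+\eta\leq1+\eta$. Thus
$f_v:=(1-Q_v(\xi))\,\xi_v'/m_v$ is a continuous probability density on $[0,1]$.

\emph{Decreasing trees.} Fix an ordering. Call a tree \defn{decreasing} if the
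label of each child precedes the label of its parent. Compute \eqref{Order} for
the weights $\lambda^2q$. Then $z_v<1/\lambda$, and so $y_v\leq K$. By
induction along the ordering, the sum of $\lambda^{2|\tau|}q(\tau)$ over
decreasing $v$-trees is $1+z_v+z_v^2+\dots=y_v$.

For a $v$-tree $\tau$, give the root the time $s$, and give every other node an
independent random time, with density $f_w$ if its label is $w$. Let
$\phi_s(\tau)$ be the probability that each child has a smaller time than its
parent. Similarly, order $V$ by giving $v$ the time $s$ and every other vertex
$w$ an independent time with density $f_w$. A simple $v$-tree $\tau$ is
decreasing in this ordering with probability $\phi_s(\tau)$. So the sum of
$\lambda^{2|\tau|}q(\tau)\phi_s(\tau)$ over simple $v$-trees is at most $K$.

A $v$-tree of size at most $N$ can be grown by appending, one at a time,
branches whose subtrees are single nodes. Since loads are at most $1$, the
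options at each step have total weight at most $rN$. The options that repeat an
existing label have total weight at most $(rN)^2\delta$. So the non-simple
$v$-trees of size at most $N$ have total weight at most $N^2(rN)^{N+1}\delta$.
Hence
\begin{equation}\label{Bounded}
\sum_{v\text{-trees }\tau,\ |\tau|\leq N}\lambda^{2|\tau|}q(\tau)\,\phi_s(\tau)\;\leq\;K+1 .
\end{equation}

\emph{Comparison.} Define the continuous functions
$$g_v(s):=\sum_{v\text{-trees }\tau,\ |\tau|\leq T}\lambda^{|\tau|}q(\tau)\,\phi_s(\tau)
\qquad\text{and}\qquad h_v(s):=\int_0^sg_v(t)f_v(t)\,dt .$$
If $\tau$ is a join then
$\phi_s(\tau)=\phi_s(\tau_v)\prod_{w\in e-v}\int_0^s\phi_t(\tau_w)f_w(t)\,dt$.
A join whose parts have size at most $T$ has size at most $N$. So
\eqref{Bounded} gives
$$1+\lambda\,g_v\,Q_v(h)\;\leq\;g_v+(K+1)\lambda^{-T}\;\leq\;g_v+\eta .$$
Let $\zeta:=\mu h$. Then $Q_v(\zeta)\leq\lambda Q_v(h)$, and so
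$g_v\cdot(1-Q_v(\zeta))\geq1-\eta$. In particular $Q_v(\zeta(s))<1$ for all $v$
and $s$, and
$$\zeta_v'\;=\;\mu g_vf_v\;\geq\;
\frac{\mu(1-\eta)}{1+\eta}\cdot\frac{1-Q_v(\xi)}{1-Q_v(\zeta)}\cdot\xi_v' .$$
The first factor exceeds $1$. If $\zeta(s)\geq\xi(s)$, then the second factor
is at least $1$ at $s$. By continuity $\zeta'\geq\xi'$ near $s$, and so
$\zeta\geq\xi$ on an interval to the right of $s$. Since $\zeta(0)=\xi(0)=0$,
it follows that $\zeta(1)\geq\xi(1)=x$. Thus $Q_v(x)\leq Q_v(\zeta(1))<1$ for
every $v$, which is a contradiction.
\end{proof}

\subsection{Choosing heads}

Fix an instance, and assume that every value of every variable has positive
probability. An \defn{assignment} $U$ gives a value to each variable in a set
$\supp U\subseteq V$, and $\pi(U)$ is the probability that these variables take
these values. We regard assignments as sets of (vertex, value) pairs. Say $U$
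is \defn{bad} if $\supp U$ is an edge $e$ and $U$ makes $A_e$ occur. For a
family $\mathcal F$ of assignments, an assignment $W$ and a vertex
$v\notin\supp W$, let
$$L_{\mathcal F}(W):=\sum_{U\in\mathcal F,\ U\supseteq W}\pi(U\setminus W)
\qquad\text{and}\qquad
I_{\mathcal F}(W,v):=\sum_{U\in\mathcal F,\ U\supseteq W,\ v\in\supp U}\pi(U\setminus W).$$
We think of $I_{\mathcal F}(W,v)$ as the influence of $W$ on $v$. The
\defn{load} of $\mathcal F$ at $v$ is $I_{\mathcal F}(\varnothing,v)$.

\begin{lem}\label{Heads}
For all $r\geq2$, $M\geq1$ and $\gamma\in(0,1)$ there exists
$\delta\in(0,\gamma)$ such that the following holds. Consider an instance on a
weighted hypergraph with rank at most $r$, loads at most $1$ and codegree at
most $\delta$. Then there are a family $\HH$ of bad assignments, and a family
$\mathcal S$ of non-empty assignments of size at most $r$, such that:
\begin{itemize}
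\item[(a)] every bad assignment is in $\HH$ or contains a member of $\mathcal S$;
\item[(b)] $\mathcal S$ has load at most $2^{r+1}/M$ at every vertex;
\item[(c)] $L_{\HH}(W)\leq M$ for every non-empty assignment $W$;
\item[(d)] every $U\in\HH$ has a vertex $v\in\supp U$ such that
$I_{\HH}(W,v)\leq\gamma$ for every non-empty $W\subseteq U$ with
$v\notin\supp W$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal B$ be the family of bad assignments. Call a non-empty assignment
$W$ \defn{heavy} if $L_{\mathcal B}(W)>M$. Then
$\pi(W)<\frac1M\sum_{U\in\mathcal B,\,U\supseteq W}\pi(U)$. So the heavy
assignments have load at most $2^r/M$ at each vertex. Let $\mathcal B'$ consist
of the bad assignments that contain no heavy assignment, and write
$I:=I_{\mathcal B'}$. Then $L_{\mathcal B'}(W)\leq M$ for all non-empty $W$,
and $I(W,v)\leq M$ for all $W$, including $W=\varnothing$. Let $\HH$ consist of
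the members of $\mathcal B'$ that satisfy (d) with $I$ in place of $I_{\HH}$.
Since $\HH\subseteq\mathcal B'$, both (c) and (d) hold.

Let $m:=r2^r$ and $\gamma_0:=\gamma$. Define
$\gamma_1>\dots>\gamma_m=:\delta$ by
$$r^2\,(r4^rM/\gamma_k)^r\,\gamma_{k+1}=\frac1{mM}.$$
For $0\leq k<m$, a \defn{$k$-core} is a non-empty assignment $C$ of size at
most $r$ for which one can choose, for each $v\in\supp C$, a non-empty
$W_v\subseteq C$ with $v\notin\supp W_v$, so that:
\begin{itemize}
\item $I(W_v,v)>\gamma_k$, and $I(W',v)\leq\gamma_{k+1}$ whenever
$\varnothing\neq W'\subsetneq W_v$; and
\item the digraph on $\supp C$ with an arc from each $v$ to each vertex of
$\supp W_v$ is strongly connected.
\end{itemize}
Let $\mathcal S$ consist of the heavy assignments and the $k$-cores for all $k$.

To prove (a), let $U\in\mathcal B'\setminus\HH$. There are fewer than $m$
numbers $I(W,v)$ with $\varnothing\neq W\subseteq U$ and
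$v\in\supp U\setminus\supp W$. So for some $k<m$, none of them lies in
$(\gamma_{k+1},\gamma_k]$. Since $U\notin\HH$, for each $v\in\supp U$ there is
a non-empty $W_v\subseteq U$ with $I(W_v,v)>\gamma_k$. Take it to be minimal.
In the resulting digraph on $\supp U$, choose a strong component that no arc
leaves. The restriction of $U$ to this component is a $k$-core.

To prove (b), we bound the load of the $k$-cores at a vertex $u$. Let $C$ be a
$k$-core with $u\in\supp C$. By strong connectivity, $C$ is the union of the
sets $W_v$, and $\supp C$ can be listed as $v_1=u,v_2,\dots,v_\ell$ so that
each $v_j$ with $j\geq2$ lies in $\supp W_{v_i}$ for some $i<j$. Reveal
$W_{v_1},\dots,W_{v_\ell}$ in turn. At step $j$ there are at most $r$ choices
for $v:=v_j$, and at most $2^r$ choices for the part $W'$ of $W:=W_v$ that has
already been revealed. The step contributes the factor $\pi(W\setminus W')$ to
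$\pi(C)$. Summing over the possible $W$,
\begin{equation}\label{Step}
\sum_W\pi(W\setminus W')\;\leq\;\frac1{\gamma_k}\sum_W\pi(W\setminus W')\,I(W,v)
\;\leq\;\frac{2^r}{\gamma_k}\,I(W',v)\;\leq\;\frac{2^rM}{\gamma_k}.
\end{equation}
Now consider the first step at which $u\in\supp W$. The value of $u$ has not
been revealed, so $W'\neq W$. If $W'\neq\varnothing$ then
$I(W',v)\leq\gamma_{k+1}$. If $W'=\varnothing$ then only assignments whose
support contains both $u$ and $v$ contribute to \eqref{Step}, so $I(W',v)$ may
be replaced there by $\delta\leq\gamma_{k+1}$. In both cases this step
contributes at most $2^r\gamma_{k+1}/\gamma_k$. There are at most $r^2$ choices
for $\ell$ and the index of this step. Hence the $k$-cores have load at most
$r^2(r4^rM/\gamma_k)^r\gamma_{k+1}=1/(mM)$ at $u$. Summing over $k$ and adding
the heavy assignments proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{General}}

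We use the counting argument of \cite{Rosenfeld,WW} in the following form.

\begin{lem}\label{Count}
Let $\alpha\in(0,1)$. Consider $n$ independent random variables and finitely
many events, each determined by a non-empty set of at most $R$ variables,
called its scope. Suppose that for each variable, the events with that variable
in their scope have total probability at most $\alpha^{R-1}(1-\alpha)$. Let
$\mathcal E$ be the event that none of them occurs. Then
$\PP(\mathcal E)\geq\alpha^n$. Moreover,
$\PP(B\mid\mathcal E)\leq\alpha^{-R}\,\PP(B)$ for every event $B$ determined by
at most $R$ variables.
\end{lem}

\begin{proof}
Let $Z(S)$ be the probability that no event with scope contained in $S$ occurs.
We show by induction on $|S|$ that $Z(S)\geq\alpha Z(S-v)$ for $v\in S$.
Summing over the events $A$ whose scope $S_A$ satisfies $v\in S_A\subseteq S$,
$$Z(S)\geq Z(S-v)-\sum_A\PP(A)\,Z(S\setminus S_A)
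\geq Z(S-v)\Big(1-\alpha^{1-R}\sum_A\PP(A)\Big)\geq\alpha Z(S-v).$$
This gives the first claim. If $B$ is determined by a set $S$ with complement
$\overline S$, then
$\PP(B\cap\mathcal E)\leq\PP(B)Z(\overline S)\leq\alpha^{-|S|}\PP(B)\PP(\mathcal E)$.
\end{proof}

\paragraph{Constants.}
Let $\lambda:=(1+\epsilon)^{1/4}$ and $\theta:=\epsilon/5$. For an integer $T$,
let
$$N:=rT+1,\qquad R:=r(N+1),\qquad \rho:=\frac{\theta^2}{6R},\qquad
\alpha:=1-\frac{\theta^2}{R}.$$
Choose $T$ so that $2(N+1)\lambda^{-T}\leq\rho$. Choose $M\geq1$ so that
$(2N+2)^r2^{r+1}/M\leq\rho$. Let $D:=2^RR^2(2N+2)^r$, and choose $\gamma$ so
that $(N+1)^2(DM)^{N+1}\gamma\leq\rho$. Finally, take $\delta$ small enough
that Lemma~\ref{Heads} applies to $(G,p)$ and Lemma~\ref{Split} applies to
$q:=\lambda p$.

Fix an instance, let $n:=|V|$, and take $\HH$ and $\mathcal S$ from
Lemma~\ref{Heads}. For each $U\in\HH$, fix one vertex as in (d) and call it the
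\defn{head} of $U$. Choose a splitting of $p$ in which $p_{e,v}$ is at least
the total probability of the members of $\HH$ with support $e$ and head $v$.
Let $q_{e,v}:=\lambda p_{e,v}$. If $y=\Phi_p^k(\one)$ then
$y\leq\Phi_q^k(\one)$, so Lemma~\ref{Split} gives
$\Phi_p(y)_v\leq1+y_vQ_v(y)/\lambda\leq1+y_v/\lambda$. Thus the iterates
$\Phi_p^k(\one)$ are bounded. Their limit $x$ is the solution of the splitting.

\paragraph{The table.}
Form a table with a row for each $v\in V$ and with columns
$\pm1,\dots,\pm(N+1)$. Fill the cells independently, those in row $v$ with
copies of $X_v$. A \defn{placement} of an assignment $U$ selects a cell in each
row $v\in\supp U$. It is \defn{realised} if these cells hold the values given
by $U$.

A \defn{cycle} is a sequence $U_0,U_1,\dots,U_\ell$ of placements of members of
$\HH$, with $1\leq\ell\leq N$, that satisfies the following two conditions.
Here $e_i$ is the support of $U_i$, we put $e_{\ell+1}:=e_0$, and $v$ is the
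head of $U_0$.
\begin{itemize}
\item[(C1)] $U_1,\dots,U_\ell$ use pairwise disjoint sets of cells, and none of
them uses the cell of $U_0$ in row $v$.
\item[(C2)] $v\in e_1$, and $e_i\cap e_{i+1}$ contains a vertex other than $v$
for $1\leq i\leq\ell$.
\end{itemize}

Each tree $\tau$ has two \defn{signed} versions, $\tau^+$ and $\tau^-$. In
$\tau^+$, if $(e,(\tau_w:w\in e-v))$ is the $a$-th branch at a node labelled
$v$, then this branch uses the cell $(v,a)$ and the cells $(w,1+\deg\tau_w)$
for $w\in e-v$. The same holds in $\tau^-$, except that the $a$-th branch at
the root uses $(v,-a)$ instead of $(v,a)$. A signed tree is \defn{realised} if,
for every such branch, its cells exist and hold a member of $\HH$ with head
$v$. If $\tau$ is simple then different branches use disjoint cells, so each of
$\tau^+$ and $\tau^-$ is realised with probability at most $\vec p(\tau)$.

An \defn{obstruction} is one of the following:
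\begin{itemize}
\item[(1)] a placement of a member of $\mathcal S$;
\item[(2)] a cycle, which is realised if all its placements are;
\item[(3)] a signed simple tree $\tau^{\pm}$ with $T<|\tau|\leq N$.
\end{itemize}
Each obstruction involves at most $R$ rows. Let $\mathcal E$ be the event that
no obstruction is realised.

\begin{lem}\label{Rare}
For each row $u$ and each of the three types, the obstructions of that type
involving row $u$ have total probability at most $\rho$.
\end{lem}

\begin{proof}
For type (1), use Lemma~\ref{Heads}(b) and the choice of $M$.

For type (2), we may ignore cycles that demand two values of one cell. There
are at most $(N+1)^2$ choices for $\ell$ and an index $j$ with $u\in e_j$. If
$j=1$, reveal the placements in the order $U_1,\dots,U_\ell,U_0$. Otherwise
start at $U_j$, work outwards along the sequence $U_2,\dots,U_\ell,U_0$, and
reveal $U_1$ last. Call a vertex \defn{known} if it is $u$ or lies in a support
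already revealed. By (C2), each new support contains a known vertex, and the
last one contains two, namely $v$ and one other.

At each step there are at most $D$ ways to specify these known vertices, the
previously used cells that the new placement $U$ uses, and its columns. Let $W$
be the restriction of $U$ to the previously used cells. The step multiplies the
probability by $\pi(U\setminus W)$. The sum of this factor over $U$ is at most
$M$, by Lemma~\ref{Heads}(c) if $W\neq\varnothing$, and by the bound on loads
if $W=\varnothing$. At the last step we can do better. If $W=\varnothing$ then
the sum is at most the codegree $\delta\leq\gamma$. If $W\neq\varnothing$ then,
in either order, (C1) implies that $W\subseteq U_0$ and $v\notin\supp W$. Since
$v\in\supp U$ and $v$ is the head of $U_0$, the sum is at most
$I_{\HH}(W,v)\leq\gamma$. So the total is at most
$(N+1)^2(DM)^{N+1}\gamma\leq\rho$.

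For type (3), let $y:=\Phi_q^N(\one)$. A tree of size at most $N$ that contains
the label $u$ is obtained from the one-node $u$-tree by at most $N$ successive
joins, each having the current tree as one of its parts. Suppose the current
tree is a $w$-tree. Sum over the edge $e\ni w$ of the next join, its root
$v\in e$, and its other parts. By \eqref{Iterate} and Lemma~\ref{Split}, this
multiplies the weight $\vec q$ by at most
$$\sum_{e\ni w}\sum_{v\in e}q_{e,v}\,y^{e-w}=Q_w(y)<1 .$$
So the sum of $\vec q(\tau)$ over all these trees is at most $N+1$. Since
$\vec p(\tau)=\lambda^{-|\tau|}\vec q(\tau)$, the total for type (3) is at most
$2(N+1)\lambda^{-T}\leq\rho$.
\end{proof}

We have $\alpha^R\geq1-\theta^2$, and so $3\rho\leq\alpha^{R-1}(1-\alpha)$.
Apply Lemma~\ref{Count} with the rows as the variables. For every event $B$
determined by at most $R$ rows, we get
\begin{equation}\label{Good}
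\PP(\mathcal E)\geq\exp(-\theta^2n)\qquad\text{and}\qquad
\PP(B\mid\mathcal E)\leq(1+\theta)\,\PP(B).
\end{equation}

\begin{lem}\label{Small}
If $\mathcal E$ holds, then every realised signed tree is simple and has size
at most $T$.
\end{lem}

\begin{proof}
Take a counterexample $\tau$ of minimum size. It is a join, and its parts are
realised (with suitable signs). So $|\tau|\leq rT+1=N$. Since it is not an
obstruction of type (3), it is not simple.

List the branches of $\tau$ so that the branches at a non-root node come after
the branch that created that node. Since $\tau$ is not simple, there is a first
branch, with edge $e_0$ and attached to a node labelled $v$ say, such that some
$w\in e_0-v$ lies in an earlier edge. Let $U_0$ be the placement held by its
cells. The earlier edges form a connected hypergraph containing $v$ and $w$,
and the nodes involved in the earlier branches have distinct labels. At a node
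with $k$ branches, these branches use distinct columns of absolute value at
most $k$, while the branch that created the node uses column $k+1$. So the
earlier branches use pairwise disjoint cells, and avoid the cell of $U_0$ in
row $v$.

Take a shortest sequence $e_1,\dots,e_\ell$ of earlier edges in which
$v\in e_1$, $w\in e_\ell$ and consecutive edges intersect. Then $v$ lies in
none of $e_2,\dots,e_\ell$. So the corresponding placements form a realised
cycle with $U_0$, contradicting $\mathcal E$.
\end{proof}

\paragraph{Existence.}
Assume $\mathcal E$ holds. Put a pointer in column $1$ of each row. While the
cells under the pointers contain a member of $\HH$, take the first such member
in some fixed order, and advance the pointer of its head by one column. We say
that the old value in that row is \defn{discarded}.

Whenever the pointer in row $v$ reaches column $a$, some $v$-tree $\tau$ of
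degree $a-1$ has $\tau^+$ realised. This follows by induction, joining the
trees belonging to the rows of the chosen assignment. By Lemma~\ref{Small}, no
pointer passes column $T+1$. So the process stops, with the pointer of row $v$
in column $k_v$ say. The values under the pointers form an assignment $\sigma$
to all of $V$ that contains no member of $\HH$. It contains no member of
$\mathcal S$ either, since $\mathcal E$ holds. By Lemma~\ref{Heads}(a),
$\sigma$ avoids every $A_e$. Since $\PP(\mathcal E)>0$, this proves that
$(G,p)$ is avoidable.

\paragraph{Counting.}
The \defn{record} $\mathbf c$ of the process lists, for each $v$, the values
$c_{v,1},\dots,c_{v,k_v}$ in the first $k_v$ positive columns of row $v$. It
depends only on the positive half of the table. A value $c$ of $X_v$ is
\defn{blocked} by $\mathbf c$ if some $U\in\HH$ with head $v$ gives $v$ the
value $c$, and gives each other $w\in\supp U$ one of the values
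$c_{w,1},\dots,c_{w,k_w}$. Let $s_v=s_v(\mathbf c)$ be the probability that an
independent copy of $X_v$ is not blocked. We claim that
\begin{equation}\label{Reverse}
\PP(\text{no $A_e$ occurs})\;\geq\;\EE\Big[1_{\mathcal E}\prod_vs_v\Big].
\end{equation}

Fix $\sigma$. Let $Y_{v,0}$ be the value of $v$ in $\sigma$, and let
$Y_{v,1},Y_{v,2},\dots$ be new independent copies of $X_v$. For each record
$\mathbf c$ that ends in $\sigma$, let $F_{\mathbf c}$ be the event that, for
every $v$, we have $Y_{v,i}=c_{v,k_v-i}$ for $1\leq i<k_v$, and $Y_{v,k_v}$ is
not blocked by $\mathbf c$. The contribution of $\mathbf c$ to the right side
of \eqref{Reverse} is at most $\pi(\sigma)\,\PP(F_{\mathbf c})$. So it suffices
to show that the events $F_{\mathbf c}$ are disjoint.

Suppose that $F_{\mathbf c}$ and $F_{\mathbf c'}$ both hold, where $\mathbf c'$
has lengths $k'_v$. Go backwards through a run with record $\mathbf c$. We show
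by induction that if a step discards $Y_{v,i}$, then $i<k'_v$. Each other value
$Y_{w,j}$ in the assignment chosen at this step is final or is discarded later,
so $j<k'_w$. For the same reason $i-1<k'_v$. Hence $Y_{v,i}$ is blocked by
$\mathbf c'$, so $i\neq k'_v$, and thus $i<k_v'$. It follows that
$k_v\leq k'_v$ for all $v$. By symmetry equality holds, and then
$\mathbf c=\mathbf c'$. This proves \eqref{Reverse}.

It remains to bound the numbers $s_v$, which is the purpose of the negative
columns. Let $m_v$ be the least $a$ such that the value in cell $(v,-a)$ is not
blocked, with $m_v=\infty$ if there is none. If the cells $(v,-1),\dots,(v,-a)$
are all blocked, then some $v$-tree $\tau$ of degree $a$ has $\tau^-$ realised.
So on $\mathcal E$, Lemma~\ref{Small} shows that $m_v$ is finite (hence
$s_v>0$), and that $m_v$ is at most the number of simple $v$-trees of size at
most $T$ with $\tau^-$ realised. Write $\EE^*$ for expectation conditional on
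$\mathcal E$. By \eqref{Iterate} and \eqref{Good},
$$\EE^*[m_v]\leq(1+\theta)\,x_v .$$

Condition instead on the positive half of the table only. Then the $m_v$ are
independent, and for $t>0$ the expectation of $\exp(-tm_v)$ is at most
$$\sum_{a\geq1}s_v(1-s_v)^{a-1}\exp(-ta)=\frac{s_v}{\exp(t)-1+s_v}\leq\frac1{1+t/s_v}.$$
Take $t:=\theta/x_v$ and let $u_v:=1/(s_vx_v)$. We obtain
$$\EE\Big[1_{\mathcal E}\prod_v(1+\theta u_v)\exp(-\theta m_v/x_v)\Big]\leq1 .$$
By Jensen's inequality and \eqref{Good},
$\sum_v\EE^*\log(1+\theta u_v)\leq(\theta+2\theta^2)n$. The weighted AM--GM
inequality gives
$$\log(1+\theta u)\geq\log(1+\theta)+\tfrac{\theta}{1+\theta}\log u
\geq\theta-\tfrac{\theta^2}2+\tfrac{\theta}{1+\theta}\log u .$$
Hence $\sum_v\EE^*\log u_v\leq\frac52\theta(1+\theta)n\leq3\theta n$. By
\eqref{Reverse} and Jensen's inequality once more,
$$\PP(\text{no $A_e$ occurs})\geq\PP(\mathcal E)\exp\Big(\sum_v\EE^*\log s_v\Big)
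\geq\exp(-4\theta n)\prod_v\frac1{x_v}\geq\prod_v\frac{1-\epsilon}{x_v}.$$
This completes the proof of Theorem~\ref{General}.\qed

\section{Examples}\label{Examples}

\subsection{Regular Hypergraphs}

Let $(G,p)$ be $r$-uniform with every load equal to $d$. Lemma~\ref{Count} with
$\alpha=\frac{r-1}r$ shows that $(G,p)$ is avoidable if $d\leq c_r/r$. When the
codegree is small, this can never be improved by more than a factor of $r$.

\begin{prop}\label{Upper}
For all $r\geq2$ and $\epsilon>0$ there exists $\delta>0$ such that no
$r$-uniform weighted hypergraph with codegree at most $\delta$ and every load
at least $(1+\epsilon)c_r$ is admissible.
\end{prop}

\begin{proof}
Suppose that $(G,p)$ is a counterexample. Let $\lambda:=(1+\epsilon)^{1/4}$,
$q:=p/\lambda^3$ and $q_{e,v}:=q_e/r$. Every load of $q$ is at least
$d:=\lambda c_r$. The least coordinate $t_k$ of $\Phi_q^k(\one)$ satisfies
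$t_{k+1}\geq1+\frac dr\,t_k^r$. The minimum of $1+\frac dr\,t^r-t$ over
$t\geq0$ is $1-(c_r/d)^{1/(r-1)}>0$. So $t_k\to\infty$, whereas
Lemma~\ref{Split} gives $d\,t_k^{r-1}<1$.
\end{proof}

At the other extreme, let $G$ be $\Delta$-regular with constant weight
$d/\Delta$, and suppose that $d':=d(1-1/\Delta)>c_r/r$. The recursion $t_0=1$,
$t_{k+1}=1/(1-d't_k^{r-1})$ is increasing and has no fixed point in
$[1,\infty)$. So $d't_k^{r-1}\geq1$ for some $k$. If the girth of $G$ is large
in terms of $k$, order a ball of radius $k+1$ by decreasing distance from its
centre. This ordering fails, just as in~\cite{GKTW}. Thus $c_r/r$ is the
asymptotic threshold for hypergraphs of large degree and girth. We now show
that complete hypergraphs attain $c_r$.

\subsection{Complete Hypergraphs}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ be the complete $r$-uniform hypergraph on $\{1,\dots,n\}$ with constant
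weight $p:=d/\binom{n-1}{r-1}$. Its codegree is $d(r-1)/(n-1)$. Let $X_i$ be a
uniformly random vertex of $V_i$, and let $A_e$ be the event that
$\{X_i:i\in e\}$ is an edge of $H$. This is an instance on $(G,p)$. Write
$\bar y$ for the average coordinate of a vector $y\geq0$. By Maclaurin's
inequality,
\begin{equation}\label{Mac}
\frac1n\sum_e p\,y^e\leq\frac dr\,\bar y^{\,r}.
\end{equation}

Fix an ordering, and compute \eqref{Order} for the weights $tp$ as $t$
increases from $0$ to $1+\epsilon$. As long as the ordering succeeds, $y$ is
continuous in $t$, and the ordering can only cease to succeed if
$\bar y\to\infty$. Summing the equations $y_v=1+\sum_{e\in E_v}tp\,y^e$ and
using \eqref{Mac} gives $\bar y\leq1+\frac{td}r\,\bar y^{\,r}$. Since $td<c_r$,
this is false when $\bar y=\frac r{r-1}$. As $\bar y=1$ at $t=0$, it stays
below $\frac r{r-1}$. Hence $(G,(1+\epsilon)p)$ is admissible.

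For large $n$, Theorem~\ref{General} applies. By \eqref{Mac}, the average
coordinate of $\Phi_p(y)$ is at most $1+\frac dr\,\bar y^{\,r}$, whatever the
splitting. Since $1+\frac dr\beta^{-r}=1/\beta$, every iterate $\Phi_p^k(\one)$
has average at most $1/\beta$, and so does the solution $x$. By the AM--GM
inequality, $\prod_vx_v\leq\beta^{-n}$. This gives the stated number of
independent transversals.

For the last claim, take a rational $d$ between $(1+\frac\epsilon2)c_r$ and
$(1+\epsilon)c_r$. For large $n$, Propositions~\ref{Upper} and~\ref{Necessary}
give an instance on $(G,p)$ in which some event always occurs. Its
probabilities can be taken to be rational. Replace each value by a number of
vertices proportional to its probability. This yields a hypergraph $H$ with the
required densities and no independent transversal.
\end{proof}

\subsection{The Number of Transversals}

The base $\beta$ in Theorem~\ref{Main} cannot be increased, at least for $d$
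below a constant depending on $r$. Here $\mathrm e$ is Euler's number.

\begin{prop}\label{Base}
Let $\beta\in(0,1)$ be rational with $\mathrm e(r-1)(1-\beta)\leq\beta$, and
let $d:=r\beta^{r-1}(1-\beta)$. For every $n\geq r$ there is an $r$-uniform
hypergraph with $n$ parts, any $r$ of which have density $d/\binom{n-1}{r-1}$,
that has at most $(n+1)\beta^n|V_1|\cdots|V_n|$ independent transversals.
\end{prop}

\begin{proof}
As above, it suffices to describe an instance on the complete hypergraph. Let
$X_v=*$ with probability $\beta$, and otherwise let $X_v$ be a uniformly random
edge containing $v$. Let $A_e$ be the event that, for some $v\in e$, we have
$X_v=e$ and $X_w=*$ for all $w\in e-v$. Then $\PP(A_e)=d/\binom{n-1}{r-1}$.
Let $J:=\{v:X_v\neq*\}$ and $k:=|J|$. If no event occurs, then for each
$v\in J$ the edge $X_v$ contains another vertex of $J$. Given $J$, these events
are independent, and each has probability at most $(r-1)k/n$. Hence
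\[\PP(\text{no $A_e$ occurs})\leq\sum_{k=0}^n\binom nk\beta^{n-k}
\Big(\frac{(1-\beta)(r-1)k}{n}\Big)^k
\leq\beta^n\sum_{k=0}^n\Big(\frac{\mathrm e(r-1)(1-\beta)}\beta\Big)^k ,\]
which is at most $(n+1)\beta^n$.
\end{proof}

\section{Reflection}\label{Reflection}

The Local Lemma and Theorem~\ref{WWthm} both charge a bad event to all of its
variables. Theorem~\ref{General} says that at small codegree each event need
only be paid for once, although the instance decides which variable pays. In a
tree-like hypergraph the instance can direct every charge towards one root, and
nothing is gained. In a complete hypergraph the charges must average out, which
accounts for the factor of $r$.

Several ingredients of the proof are known. The table and the trees come from
Moser and Tardos~\cite{MoT}. Resampling only some of the variables of an event
was developed by Harris and Srinivasan~\cite{HS}. Applying a local lemma to the
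large trees and short cycles that could spoil a recolouring follows Kozik and
Shabanov~\cite{KoS}. The main new steps are Lemma~\ref{Heads}, which finds the
variable to resample, Lemma~\ref{Split}, which reduces arbitrary splittings to
orderings, and the time reversal behind~\eqref{Reverse}.

Some hypothesis such as small codegree is needed, since Csikv\'ari and
Nagy~\cite{CN} showed that the star decomposition is not always optimal for
weighted graphs. Theorem~\ref{General} also requires bounded rank, and we have
not tried to optimise $\delta$. For these reasons it does not improve the known
lower bounds for Ramsey numbers or for Property~B. Two questions remain open.
How fast may the rank grow as the codegree tends to zero? And what is the true
base in Theorem~\ref{Main} outside the range of Proposition~\ref{Base}?

\end{document}
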